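\documentclass{amsart}
\usepackage{amsmath,amssymb,combelow}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{claim}[subsection]{Claim}

\def\fg{{\mathfrak{g}}}
\def\fL{{\mathfrak{L}}}
\def\BC{{\mathbb{C}}}
\def\BN{{\mathbb{N}}}
\def\BR{{\mathbb{R}}}
\def\BZ{{\mathbb{Z}}}
\def\CB{{\mathcal{B}}}
\def\CC{{\mathcal{C}}}
\def\CG{{\mathcal{G}}}
\def\CN{{\mathcal{N}}}
\def\CO{{\mathcal{O}}}
\def\CR{{\mathcal{R}}}
\def\CS{{\mathcal{S}}}
\def\CT{{\mathcal{T}}}
\def\nn{{\mathbb{N}^I}}
\def\zz{{\mathbb{Z}^I}}
\def\bs{{\boldsymbol{\varsigma}}}
\def\bal{{\boldsymbol{\alpha}}}
\def\bbe{{\boldsymbol{\beta}}}
\def\bga{{\boldsymbol{\gamma}}}
\def\bde{{\boldsymbol{\delta}}}
\def\bla{{\boldsymbol{\lambda}}}
\def\bmu{{\boldsymbol{\mu}}}
\def\bnu{{\boldsymbol{\nu}}}
\def\bpsi{{\boldsymbol{\psi}}}
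\def\bm{{\boldsymbol{m}}}
\def\bn{{\boldsymbol{n}}}
\def\bp{{\boldsymbol{p}}}
\def\br{{\mathbf{r}}}
\def\bx{{\boldsymbol{x}}}
\def\by{{\boldsymbol{y}}}
\def\bzero{{\boldsymbol{0}}}
\def\bone{{\boldsymbol{1}}}
\def\tzeta{\widetilde{\zeta}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Characters of quantum loop algebras of Kac-Moody type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $q$-character of a simple module in category $\CO$ for a quantum loop algebra contains a factor $\chi^{\br}$ which is an ordinary character. Negu\cb t proved a product formula for this factor in finite types, and reduced the general case to a conjecture on the graded dimension of shuffle algebras. We prove the conjecture, and hence the product formula, for every symmetrizable Kac-Moody Lie algebra. We show that the product runs exactly over the positive roots. We also determine precisely when its exponents are given by an explicit generalization of Hua's formula; this includes all symmetric and all affine types.
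\end{abstract}

\maketitle

\section{Introduction}

\subsection{$q$-characters}

Let $\fg$ be a symmetrizable Kac-Moody Lie algebra, with simple roots $\{\bs^i\}_{i\in I}$, positive roots $\Delta^+\subset\nn$ and symmetrized Cartan matrix $d_{ij}=(\bs^i,\bs^j)$. Throughout, $q\in\BC^*$ is not a root of unity. Category $\CO$ for the Borel subalgebra of $U_q(L\fg)$ was introduced in \cite{HJ} in finite types and in \cite{NCat} in general. Its simple objects $L(\bpsi)$ are labeled by $I$-tuples $\bpsi$ of rational functions. If $\br\in\zz$ records the orders of their poles at $0$, then \cite{NCat, NChar, HN} give a factorization of $q$-characters
\begin{equation}
\label{eqn:factor}
\chi_q(L(\bpsi))=\chi_q(L^{\mathrm{sh}}(\bpsi))\cdot\chi^{\br}
\end{equation}
where $L^{\mathrm{sh}}(\bpsi)$ is a simple module of a shifted quantum loop algebra. Our subject is the second factor, a power series in formal symbols $\{q^{-\bn}\}_{\bn\in\nn}$.

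\subsection{Characters}

The series $\chi^{\br}$ is the value at $v=1$ of a refined character $\chi^{\br}_{\mathrm{ref}}$, defined through the shuffle algebra $\CS^+\cong U_q^+(L\fg)$ (all notation is recalled in Section \ref{sec:shuffle}). Define integers $a_{\fg,\bn}$ from the slope $\bzero$ subalgebra of $\CS^+$ by
\begin{equation}
\label{eqn:def a}
\sum_{\bn\in\nn}\dim(\CB_{\bzero|\bn})\,q^{\bn}=\prod_{\bn\neq\bzero}(1-q^{\bn})^{-a_{\fg,\bn}}
\end{equation}
The main theorem of \cite{NChar} computes $\chi^{\br}_{\mathrm{ref}}$ for $\fg$ of finite type. For other $\fg$, the computation there is conditional on the conjecture
\begin{equation}
\label{eqn:conj}
\sum_{\bn\in\nn}\sum_{d=0}^\infty\dim(\CS_{\geq\bzero|\bn,d})\,q^{\bn}v^d=\prod_{\bn\neq\bzero}\prod_{d=0}^\infty(1-q^{\bn}v^d)^{-a_{\fg,\bn}}
\end{equation}

\begin{theorem}
\label{thm:main}
Formula \eqref{eqn:conj} holds for every symmetrizable Kac-Moody Lie algebra $\fg$. For all $\br\in\zz$, we have
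\begin{equation}
\label{eqn:main}
\chi^{\br}_{\mathrm{ref}}=\prod_{\bal\in\Delta^+}\prod_{d=1}^{\max(0,\br\cdot\bal)}\left(\frac1{1-q^{-\bal}v^d}\right)^{a_{\fg,\bal}}
\end{equation}
\end{theorem}

\subsection{The exponents}

The conditional formula of \cite{NChar} is a product over all of $\nn\backslash\bzero$. That only roots contribute is part of our second result, which parallels Kac's theorem on indecomposable representations of quivers.

\begin{theorem}
\label{thm:roots}
For every $\fg$ and $\bn\neq\bzero$, we have $a_{\fg,\bn}=\dim\CS_{>\bzero|\bn,1}$. This number is non-zero if and only if $\bn\in\Delta^+$. It equals $1$ on real roots, and it takes equal values on positive roots in the same Weyl group orbit.
\end{theorem}

To compute the exponents of imaginary roots, take $k,l\geq1$ and set $\langle k,l\rangle_{ii}=\min(k,l)$. For $i\neq j$, let $\langle k,l\rangle_{ij}$ be the sum of the positive coefficients of the polynomial
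\begin{equation}
\label{eqn:bracket}
(1-t^{-2d_{ij}})\cdot\frac{1-t^{kd_{ii}}}{1-t^{d_{ii}}}\cdot\frac{1-t^{ld_{jj}}}{1-t^{d_{jj}}}
\end{equation}
Fix a total order on $I$. For an $I$-tuple of partitions $\bla=(\lambda^i)_{i\in I}$, let $|\bla|\in\nn$ be its size and $m_{ik}$ the multiplicity of $k$ in $\lambda^i$, and put
$$
Q(\bla)=\sum_{i}\sum_{a,b}\langle\lambda^i_a,\lambda^i_b\rangle_{ii}-\sum_{i<j}\sum_{a,b}\langle\lambda^i_a,\lambda^j_b\rangle_{ij}
$$
Using the plethystic exponential, we define $A_{\fg,\bn}$ by
\begin{equation}
\label{eqn:hua}
\sum_{\bla}\frac{q^{|\bla|}\,v^{Q(\bla)}}{\prod_{i,k}(1-v)(1-v^2)\cdots(1-v^{m_{ik}})}=\Exp\left(\frac v{1-v}\sum_{\bn\neq\bzero}A_{\fg,\bn}(v^{-1})\,q^{\bn}\right)
\end{equation}
Call $\fg$ \textbf{divisible} if one of $d_{ii},d_{jj}$ divides the other whenever $d_{ij}\neq0$. All symmetric, finite and affine types are divisible.

\begin{theorem}
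\label{thm:hua}
Every $A_{\fg,\bn}$ is a Laurent polynomial. The equality
\begin{equation}
\label{eqn:a equals A}
a_{\fg,\bn}=A_{\fg,\bn}(1)
\end{equation}
holds for all $\bn\neq\bzero$ if and only if $\fg$ is divisible.
\end{theorem}

Suppose that $d_{ii}=2$ and $d_{ij}\in\{0,-1\}$ for $i\neq j$. Then $\langle k,l\rangle_{ij}=\min(k,l)$ along each edge of the Dynkin diagram, so \eqref{eqn:hua} is Hua's formula \cite[Theorem 4.9]{Hua} and $A_{\fg,\bn}$ is the Kac polynomial. In affine $ADE$ types other than $A_1^{(1)}$, the Kac polynomial of $k\bde$ is $t+|I|-1$. For the corresponding quantum toroidal algebras we obtain
$$
\chi^{\br}=\prod_{\bal\in\Delta^+\text{ real}}(1-q^{-\bal})^{-\max(0,\br\cdot\bal)}\prod_{k=1}^\infty(1-q^{-k\bde})^{-|I|\,k\max(0,\br\cdot\bde)}
$$
In particular, the exponents can exceed the root multiplicities. When $\fg$ is not divisible, Theorems \ref{thm:main} and \ref{thm:roots} still apply, but we do not obtain a closed formula for the exponents of imaginary roots.

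\subsection{Methods and earlier work}

Formula \eqref{eqn:conj} was proved in finite types in \cite{NCat}. From \cite{NChar} we take the slope factorization and the passage from \eqref{eqn:conj} to characters.

Our proof of \eqref{eqn:conj} adapts a method of Kontsevich and Soibelman \cite[Section 6]{KS}, who use factorization systems and Harrison homology to control the poles of a plethystic logarithm. Okounkov's factorization lemma \cite{O, R} is in the same spirit. In our case factorization is only available between different $q^{\BZ}$-orbits. This suffices because $q^{\BZ}$ is torsion-free, and it requires no description of $\CS^+$ by wheel conditions.

Theorem \ref{thm:hua} uses the Gordon filtration, as in \cite{FHHSY}. The vanishing conditions in Lemma \ref{lem:divisibility} extend the wheel conditions of \cite{FO}, and the zig-zag conditions found in \cite{NSym} for symmetric Cartan matrices. For shuffle algebras of quivers with a separate parameter for each edge, a relation between slope subalgebras and Kac polynomials was conjectured in \cite{NR}. Hilbert series of the rational versions of those algebras are computed by Hua's formula in \cite{MW}; see also \cite{JN}. That setting does not contain non-symmetric Cartan matrices, and it differs from ours when there are multiple edges. For example, $a_{\fg,\bde}=1$ in type $A_1^{(1)}$, whereas the Kac polynomial of the Kronecker quiver is $t+1$.

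\section{Shuffle algebras}
\label{sec:shuffle}

\subsection{Basic definitions}

We follow the conventions of \cite{NChar}. Thus $0\in\BN$, the $d_{ii}$ are positive even integers, and $c_{ij}=2d_{ij}/d_{ii}$ is a non-positive integer for $i\neq j$. We write $i\sim j$ if $d_{ij}<0$. We set $\bm\cdot\bn=\sum_im_in_i$, $\bone=(1,\dots,1)$ and $|\bn|=\bone\cdot\bn$, and we order $\nn$ componentwise. The formal symbols $q^{\bn}$ multiply by adding exponents. Let
$$
\Exp\Big(\sum_{\bn\neq\bzero,\,d}c_{\bn,d}\,q^{\bn}v^d\Big)=\prod_{\bn\neq\bzero,\,d}(1-q^{\bn}v^d)^{-c_{\bn,d}}
$$
Its inverse is given in terms of the M\"obius function by
\begin{equation}
\label{eqn:log}
\Log Z=\sum_{k\geq1}\frac{\mu(k)}k\log Z\Big|_{q^{\bn}\mapsto q^{k\bn},\ v\mapsto v^k}
\end{equation}

Let $\Lambda_{\bn}$ be the ring of polynomials in $\{z_{ia}\}_{i\in I,1\leq a\leq n_i}$ which are symmetric in the variables of each color $i$. Its maximal spectrum is $\BC^{\bn}=\prod_i\BC^{n_i}/S_{n_i}$. For a $\Lambda_{\bn}$-module $P$, we denote by $P^\circ$ its localization at the product of all variables. If $P$ is graded, we write $\Hilb P=\sum_d\dim(P_d)v^d$. Splitting the variables into two groups gives an inclusion $\Lambda_{\bn'+\bn''}\subset\Lambda_{\bn'}\otimes\Lambda_{\bn''}$. On points, it is the union of colored multisets $(\bx',\bx'')\mapsto\bx'+\bx''$.

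\subsection{The shuffle algebra}

Let $\zeta_{ij}(x)=\frac{x-q^{-d_{ij}}}{x-1}$. The shuffle product of color-symmetric rational functions in $\bn'$ and $\bn''$ variables is
$$
E'*E''=\sum E'(z')E''(z'')\prod_{z_{ia}\in z',\ z_{jb}\in z''}\zeta_{ij}\left(\frac{z_{ia}}{z_{jb}}\right)
$$
summed over the ways to divide $\bn'+\bn''$ variables into groups $z',z''$ of sizes $\bn',\bn''$. The \textbf{shuffle algebra} $\CS^+=\bigoplus_{\bn}\CS_{\bn}$ is generated by the functions $e_{i,d}=z_{i1}^d$ for $i\in I$, $d\in\BZ$. Hence $\CS_{\bn}$ is spanned by
\begin{equation}
\label{eqn:span}
\Sym\Big[\nu(z_1,\dots,z_n)\prod_{a<b}\zeta_{i_ai_b}(z_a/z_b)\Big]
\end{equation}
where $\bs^{i_1}+\dots+\bs^{i_n}=\bn$, the variable $z_a$ has color $i_a$, and $\nu$ is any Laurent polynomial. In particular, $\CS_{\bn}$ is a $\Lambda_{\bn}^\circ$-module. For a single color, \eqref{eqn:span} includes non-zero multiples of all Hall-Littlewood polynomials \cite[III.2]{M}, so
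\begin{equation}
\label{eqn:one color}
\CS_{k\bs^i}=\Lambda^\circ_{k\bs^i}
\end{equation}

\subsection{Slopes}

Let $\bp\in\BR^I$ and $E\in\CS_{\bn}$. For $\bzero<\bm\leq\bn$, multiply $m_i$ of the variables of each color $i$ by $\xi$, and divide the resulting function by $\xi^{\bp\cdot\bm}$. One says that $E$ has slope $\geq\bp$ (respectively $>\bp$) if for all $\bm$ the limit as $\xi\to0$ is finite (respectively zero). Such elements form subalgebras $\CS^+_{\geq\bp}$ and $\CS^+_{>\bp}$. The notation $\CS_{\geq\bp|\bn,d}$ refers to elements in $\bn$ variables of homogeneous degree $d$, and similarly for $>$. The \textbf{slope subalgebra} $\CB^+_{\bp}$ has components $\CB_{\bp|\bn}=\CS_{\geq\bp|\bn,\bp\cdot\bn}$.

For $F\in\CS_{\bn}$, the antipode-twisted Hopf pairing is given by
$$
\big\langle e_{i_1,d_1}*\dots*e_{i_n,d_n},S(F)\big\rangle=(-1)^n\int_{|z_1|\ll\dots\ll|z_n|}\frac{z_1^{d_1}\cdots z_n^{d_n}F}{\prod_{a<b}\zeta_{i_bi_a}(z_b/z_a)}\prod_a\frac{dz_a}{2\pi\sqrt{-1}z_a}
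$$
The space called $\CS^-_{<\bzero}$ in \cite{NChar} consists of the same functions as $\CS^+_{>\bzero}$. Let $L^{\br}$ be its quotient by those $F$ which pair to zero with $\CS^+_{\geq-\br}$. By definition,
$$
\chi^{\br}_{\mathrm{ref}}=\sum_{\bn,d}\dim(L^{\br}_{\bn,d})\,q^{-\bn}v^d
$$
We will use the following two results, which hold for every $\fg$.

\begin{theorem}[\cite{NChar}]
\label{thm:quoted}
\emph{(a)} Multiplication in increasing order of $t$ gives isomorphisms
$$
\bigotimes_{t\geq0}\CB^+_{t\bone}\xrightarrow{\sim}\CS^+_{\geq\bzero},\qquad\bigotimes_{t>0}\CB^+_{t\bone}\xrightarrow{\sim}\CS^+_{>\bzero}
$$
\emph{(b)} If \eqref{eqn:conj} holds, then for all $\br\in\zz$
$$
\chi^{\br}_{\mathrm{ref}}=\prod_{\bn\neq\bzero}\prod_{d=1}^{\max(0,\br\cdot\bn)}(1-q^{-\bn}v^d)^{-a_{\fg,\bn}}
$$
\end{theorem}

\subsection{Numerators}

Consider the polynomial
$$
\Pi_{\bn}=\prod_{i<j,\ i\sim j}\ \prod_{a,b}(z_{ia}-z_{jb})\in\Lambda_{\bn},\qquad\text{of degree}\quad h(\bn)=\sum_{i<j,\ i\sim j}n_in_j
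$$
We call $\Pi_{\bn}E$ the \textbf{numerator} of $E\in\CS_{\bn}$. Numerators form an ideal $\CR_{\bn}\subset\Lambda^\circ_{\bn}$. Up to an overall sign, they multiply by the shuffle product with kernel
$$
\tzeta_{ij}(z,w)=\begin{cases}(z-q^{-d_{ii}}w)/(z-w)&\text{if }i=j\\ z-q^{-d_{ij}}w&\text{if }i\sim j\\ 1&\text{otherwise}\end{cases}
$$
By \eqref{eqn:span}, each $\rho\in\CR_{\bn}$ is a sum over the total orders $\prec$ of its variables,
\begin{equation}
\label{eqn:orders}
\rho=\sum_{\prec}\nu_\prec\prod_{z_{ia}\prec z_{jb}}\tzeta_{ij}(z_{ia},z_{jb})
\end{equation}
where the $\nu_\prec$ are Laurent polynomials.

When $\bm$ of the variables are multiplied by $\xi$, the polynomial $\Pi_{\bn}$ vanishes to order exactly $h(\bm)$ at $\xi=0$. So $E$ has slope $\geq\bzero$ (respectively $>\bzero$) if and only if
\begin{equation}
\label{eqn:monomials}
\begin{array}{c}\text{each monomial of its numerator has degree $\geq h(\bm)$ (respectively $>h(\bm)$)}\\ \text{in each set of $\bm\neq\bzero$ variables.}\end{array}
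\end{equation}
It follows that $\CC_{\bn}=\Pi_{\bn}\CS_{\geq\bzero|\bn}$ is a homogeneous ideal of $\Lambda_{\bn}$, and that $\CC^\circ_{\bn}=\CR_{\bn}$.

\begin{lemma}
\label{lem:restriction}
If $\bn=\bn'+\bn''$, then $\CR_{\bn}\subset\CR_{\bn'}\otimes\CR_{\bn''}$ and $\CC_{\bn}\subset\CC_{\bn'}\otimes\CC_{\bn''}$.
\end{lemma}

\begin{proof}
Let $\rho$ be the numerator of \eqref{eqn:span}, and divide the variables into groups $z',z''$. Collect the terms of the symmetrization according to the subset of $\{1,\dots,n\}$ occupied by $z'$. Each collection is a symmetrization in $z'$ and $z''$ separately. Now expand the factors $\zeta$ which involve both groups in the region $|z'|\ll|z''|$. The part of this expansion of any given degree in $z'$ is a Laurent polynomial. It can be absorbed into $\nu$, and so can $\Pi_{\bn}/(\Pi_{\bn'}\Pi_{\bn''})$. Thus the part of $\rho$ of any given degree in $z'$ lies in $\CR_{\bn'}\otimes\CR_{\bn''}$. There are finitely many such parts, so the first inclusion follows. The second follows from the first, since \eqref{eqn:monomials} passes to subsets of the variables.
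\end{proof}

\section{Dimensions}

\subsection{Factorizable systems}

The group $q^{\BZ}$ acts on $\BC$, with $\{0\}$ as one of its orbits. We call $\bx'\in\BC^{\bn'}$ and $\bx''\in\BC^{\bn''}$ \textbf{separated} if no orbit contains both a coordinate of $\bx'$ and a coordinate of $\bx''$, regardless of color. We call $\bx$ \textbf{concentrated} if all its coordinates lie in one orbit.

\begin{definition}
A \textbf{system} $C$ is a family of finitely generated $\BN$-graded $\Lambda_{\bn}$-modules $C_{\bn}$, with $C_{\bzero}=\BC$, together with graded $\Lambda_{\bn'+\bn''}$-linear maps
\begin{equation}
\label{eqn:coproduct}
C_{\bn'+\bn''}\to C_{\bn'}\otimes C_{\bn''}
\end{equation}
which make $\bigoplus_{\bn}C_{\bn}$ a counital, coassociative and cocommutative coalgebra. It is \textbf{factorizable} if, for all separated $\bx',\bx''$, the map \eqref{eqn:coproduct} identifies the completion of its source at $\bx'+\bx''$ with the completion of its target at $(\bx',\bx'')$. We set
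$$
\ch C=\sum_{\bn}q^{\bn}v^{-h(\bn)}\Hilb C_{\bn}
$$
\end{definition}

The inclusions of Lemma \ref{lem:restriction} make $\CC$ a system, and $\ch\CC$ is the left-hand side of \eqref{eqn:conj}.

\begin{proposition}
\label{prop:factorizable}
The system $\CC$ is factorizable.
\end{proposition}

\begin{proof}
Let $\bn=\bn'+\bn''$, let $\bx',\bx''$ be separated, and let $\widehat\Lambda$ be the completion of $\Lambda_{\bn}$ at $\bx=\bx'+\bx''$. The ring $\Lambda'=\Lambda_{\bn'}\otimes\Lambda_{\bn''}$ is finite and free over $\Lambda_{\bn}$, and its trace map $\tr$ is the sum over shuffles. The ring $\Lambda'\otimes_{\Lambda_{\bn}}\widehat\Lambda$ is the product of the completions of $\Lambda'$ at the points above $\bx$. As $\bx'$ and $\bx''$ share no coordinate, the extension is \'etale at $(\bx',\bx'')$. The corresponding factor is therefore $\widehat\Lambda$, and $\tr$ is the identity on it.

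The two completions that we must compare are thus ideals $J\subset J'$ of $\widehat\Lambda$. Let
$$
G=\prod_{i=j\text{ or }i\sim j}\ \prod_{a,b}(z'_{ia}-q^{-d_{ij}}z''_{jb})\in\Lambda'
$$
For $\rho\in\CC_{\bn'}\otimes\CC_{\bn''}$, the tensor $\rho\prod_{i,a,b}(z'_{ia}-z''_{ib})$ again lies in $\CC_{\bn'}\otimes\CC_{\bn''}$, and the shuffle product of numerators sends it to $\pm\tr(G\rho)$. Since $\CS^+_{\geq\bzero}$ is an algebra, $\tr(G\rho)\in\CC_{\bn}$. Completing at $\bx$ and restricting to the factor above gives $GJ'\subset J$. Finally, $G$ does not vanish at the separated point $(\bx',\bx'')$, so $J'=J$.
\end{proof}

\subsection{Concentrated modules}

Let $\bn\neq\bzero$. A finitely generated $\BN$-graded $\Lambda_{\bn}$-module will be called concentrated if all closed points of its support are concentrated.

\begin{lemma}
\label{lem:concentrated}
If $P$ is concentrated, then $c=\dim P^\circ_d$ is finite and independent of $d\in\BZ$, and $\Hilb P-\frac c{1-v}$ is a polynomial.
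\end{lemma}

\begin{proof}
The ring $\Lambda_{\bn}$ is freely generated by the elementary symmetric polynomials $\epsilon_{i,r}$ of color $i$ and degree $r$. So $\Hilb P$ is rational, with poles only at roots of unity.

Let $\omega$ be a root of unity of order $k>1$. The common zeros of the $\epsilon_{i,r}$ with $k\nmid r$ are the points with $\omega\bx=\bx$. If such a point were concentrated and had a non-zero coordinate, we would get $\omega\in q^{\BZ}$, which is impossible. Hence the quotient of $P$ by these $\epsilon_{i,r}$ is supported at the origin, and so is finite-dimensional. By the graded Nakayama lemma, $P$ is finitely generated over $\BC[\epsilon_{i,r}]_{k\nmid r}$. Therefore $\Hilb P$ has no pole at $\omega$.

The concentrated points lie on countably many curves. So the support of $P$ has dimension at most $1$, and the pole at $v=1$ is at most simple. Thus $\dim P_d$ equals a constant $c$ for $d\gg0$. The product of all variables vanishes at no concentrated point except the origin, so it acts on $P$ with finite-dimensional kernel and cokernel. It follows that $P^\circ_d=\varinjlim_NP_{d+N|\bn|}$ has dimension $c$.
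\end{proof}

\subsection{The Harrison complex}

The cobar complex $\Omega$ of a system $C$ has terms
$$
\Omega^k_{\bn}=\bigoplus_{\bn_1+\dots+\bn_k=\bn,\ \bn_u\neq\bzero}C_{\bn_1}\otimes\dots\otimes C_{\bn_k}
$$
These are finitely generated graded $\Lambda_{\bn}$-modules, which vanish for $k>|\bn|$. The differential is the alternating sum of the maps \eqref{eqn:coproduct}, and it is $\Lambda_{\bn}$-linear.

As $C$ is cocommutative, $\Omega$ is a differential graded Hopf algebra. Its product is concatenation, and the elements of $\Omega^1$ are odd and primitive. Its coproduct is a signed sum of permutations of tensor factors, and hence is $\Lambda_{\bn}$-linear. The primitive elements therefore form complexes of $\Lambda_{\bn}$-modules $\fL_{\bn}=\fL_{\bn}(C)$. Their sum $\fL$ is the free Lie superalgebra on $\Omega^1$, and $\Omega=U(\fL)$.

The graded Euler characteristic of $\Omega$ is the inverse of $\sum_{\bn}q^{\bn}\Hilb C_{\bn}$. So the Poincar\'e-Birkhoff-Witt theorem gives
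\begin{equation}
\label{eqn:euler}
\Log\Big(\sum_{\bn}q^{\bn}\Hilb C_{\bn}\Big)=\sum_{\bn\neq\bzero}q^{\bn}\sum_k(-1)^{k-1}\Hilb H^k(\fL_{\bn})
\end{equation}

\begin{lemma}
\label{lem:harrison}
If $C$ is factorizable, then the modules $H^k(\fL_{\bn})$ are concentrated.
\end{lemma}

\begin{proof}
For a finitely generated $\Lambda_{\bn}$-module $P$, let $P^\vee_{\bx}$ be the space of linear functionals on $P$ killed by some power of the maximal ideal of $\bx$. This is the Matlis dual of the completion at $\bx$. It is exact in $P$, and it vanishes exactly when $\bx$ is outside the support. Moreover,
$$
(P'\otimes P'')^\vee_{\bx}=\bigoplus_{\bx'+\bx''=\bx}(P')^\vee_{\bx'}\otimes(P'')^\vee_{\bx''}
$$
Hence $A=\bigoplus_{\bn}\bigoplus_{\bx\in\BC^{\bn}}(C_{\bn})^\vee_{\bx}$ is an augmented commutative algebra, graded by colored multisets $\bx$. The complex $(\Omega_{\bn})^\vee_{\bx}$ is the degree $\bx$ part of its reduced bar complex. The coproduct of $\Omega$ dualizes to the usual product on $\Tor^A(\BC,\BC)$.

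In characteristic zero one has $H(U(\fL))=U(H(\fL))$, so $H(\fL)$ is the space of primitives of $H(\Omega)$; see \cite[Appendix B]{Q}. Dually, $H(\fL_{\bn})^\vee_{\bx}$ is the degree $\bx$ part of the space of indecomposables of $\Tor^A(\BC,\BC)$.

Suppose that $\bx$ is not concentrated, and pick an orbit containing one of its coordinates. Let $A'$ and $A''$ be the subalgebras of $A$ graded by the multisets lying inside and outside this orbit, respectively. Factorizability says that $A=A'\otimes A''$. By the K\"unneth theorem, we have an isomorphism of algebras
$$
\Tor^A(\BC,\BC)=\Tor^{A'}(\BC,\BC)\otimes\Tor^{A''}(\BC,\BC)
$$
Since $\bx$ has coordinates both inside and outside the orbit, every element of degree $\bx$ is decomposable. So $\bx$ is not in the support of $H(\fL_{\bn})$.
\end{proof}

\begin{proposition}
\label{prop:key}
Let $C$ be a factorizable system and $\bn\neq\bzero$.

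\emph{(a)} There is a constant $a_{\bn}(C)$ such that the coefficient of $q^{\bn}$ in $\Log\ch C$ differs from $\frac{a_{\bn}(C)}{1-v}$ by a Laurent polynomial in $v$.

\emph{(b)} Suppose that $C$ is a subsystem of a factorizable system $C'$, and that $C^\circ_{\bm}=(C'_{\bm})^\circ$ for all $\bm<\bn$. Then $a_{\bn}(C)\leq a_{\bn}(C')$, with equality if and only if $C^\circ_{\bn}=(C'_{\bn})^\circ$.
\end{proposition}

\begin{proof}
For $\tau\in\BZ$, let $f_\tau(v)$ be the coefficient of $q^{\bn}$ in
$$
\Log\Big(\sum_{\bm}q^{\bm}v^{\tau h(\bm)}\Hilb C_{\bm}\Big)
$$
We need $\tau=-1$, and we will reach it by interpolation from $\tau\geq0$. By \eqref{eqn:log}, $f_\tau$ is a finite sum $\sum_jr_j(v)v^{j\tau}$, where the rational functions $r_j$ are independent of $\tau$ and have poles only at roots of unity. Consequently:
\begin{equation}
\label{eqn:interpolation}
\begin{array}{c}\text{if $\omega^k=1$, then each Laurent coefficient of $f_\tau$ at $v=\omega$}\\ \text{is polynomial in $\tau$ on each residue class modulo $k$.}\end{array}
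\end{equation}

For $\tau\geq0$, define a system $C^{(\tau)}$ by raising the grading of $C_{\bm}$ by $\tau h(\bm)$, and multiplying \eqref{eqn:coproduct} by the polynomial $(\Pi_{\bn'+\bn''}/(\Pi_{\bn'}\Pi_{\bn''}))^\tau$. This polynomial does not vanish at separated points, so $C^{(\tau)}$ is factorizable. By \eqref{eqn:euler} and Lemmas \ref{lem:concentrated} and \ref{lem:harrison}, the function $(1-v)f_\tau$ has no poles in $\BC^*$ when $\tau\geq0$. By \eqref{eqn:interpolation}, the same is true for $\tau=-1$. This proves (a).

For (b), define $f'_\tau$ from $C'$ in the same way. For $\tau\geq0$, consider the complex $K=\fL_{\bn}(C'^{(\tau)})/\fL_{\bn}(C^{(\tau)})$. Its cohomology is concentrated, by the long exact sequence. For $k\geq2$, the module $K^k$ embeds in the corresponding quotient of cobar terms. These only involve degrees $\bm<\bn$, so $(K^k)^\circ=0$. On the other hand, $K^1=C'_{\bn}/C_{\bn}$ up to a shift of grading. Formula \eqref{eqn:euler} and Lemma \ref{lem:concentrated} now give
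$$
\lim_{v\to1}(1-v)(f'_\tau-f_\tau)=\dim\,(C'_{\bn}/C_{\bn})^\circ_d\qquad\text{for all }d\in\BZ
$$
The right-hand side does not depend on $\tau$. By \eqref{eqn:interpolation}, the equality persists for $\tau=-1$, which proves (b).
\end{proof}

\section{Strings}

The results above already suffice for \eqref{eqn:conj}. This section prepares the study of the exponents.

\subsection{Pairs of strings}

A \textbf{string} of color $i$ is a non-empty finite arithmetic progression $S\subset\BZ$ with difference $d_{ii}$. Its center $c(S)$ is the mean of its elements. Two strings of the same color are \textbf{linked} if their union is a string different from both. For strings $S,T$ of colors $i,j$, let $N(S,T)$ be the order of vanishing of
$$
\prod_{a\in S,\,b\in T}\tzeta_{ij}(yq^a,y'q^b)
$$
along $y=y'$. Explicitly,
$$
N(S,T)=\begin{cases}|(S+d_{ii})\cap T|-|S\cap T|&\text{if }i=j\\ |(S+d_{ij})\cap T|&\text{if }i\sim j\\ 0&\text{otherwise}\end{cases}
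$$
For $i\neq j$, set $M(S,T)=\min(N(S,T),N(T,S))$. For $i=j$, set $M(S,T)=1$ if $S,T$ are linked, and $M(S,T)=0$ if not. When $i\sim j$, we abbreviate
$$
D=-d_{ij},\qquad L=\mathrm{lcm}(d_{ii},d_{jj})
$$
Note that $L$ divides $2D$.

\begin{lemma}
\label{lem:centers}
Let $\fg$ be divisible. If $S,T$ are distinct colored strings with $c(S)\leq c(T)$, then $N(S,T)=M(S,T)$.
\end{lemma}

\begin{proof}
If $i=j$, then $N(S,T)=\delta_{\max S+d_{ii}\in T}-\delta_{\min S\in T}$. When $\min S\in T$, the assumptions force $\max T>\max S$. Then $S\subset T$, and both $N$ and $M$ vanish. When $\min S\notin T$, the strings are linked exactly if $\max S+d_{ii}\in T$. So $N=M$ in this case too.

It remains to treat $i\sim j$. We show that
$$
c(S)\leq c(T)\Rightarrow N(S,T)\leq N(T,S),\qquad c(S)\geq c(T)\Rightarrow N(S,T)\geq N(T,S)
$$
This pair of statements is symmetric in $S$ and $T$, so we may assume $d_{ii}\mid d_{jj}=L$. The progressions $T+D$ and $T-D$ lie in one class modulo $L$. Let $S'$ be the part of $S$ in this class, so that
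$$
N(S,T)=|S'\cap(T+D)|,\qquad N(T,S)=|S'\cap(T-D)|
$$
We may assume $S'\neq\varnothing$. Both $\min S'-\min S$ and $\max S-\max S'$ lie in $[0,L)$, so $|c(S')-c(S)|<\frac L2$. Also $c(S')-c(T)\in\frac L2\BZ$. Hence either weak inequality between $c(S)$ and $c(T)$ implies the same inequality between $c(S')$ and $c(T)$. The claim follows, because the overlap of two progressions of given lengths, with difference $L$ and in the same class, weakly decreases with the distance between their centers.
\end{proof}

\subsection{Specializations}

We regard an $I$-tuple of partitions $\bla$ as a multiset of parts $s=(i_s,k_s)$, each with a color and a length. We write $\bla+\bmu$ for the union of multisets. Order parts first by length and then by color. Declare $\bmu>\bla$ if the largest part whose multiplicities in $\bmu$ and $\bla$ differ occurs more often in $\bmu$. This total order is compatible with $+$.

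Let $\Lambda_{\bla}$ be the ring of polynomials in variables $y_s$, one for each part, which are invariant under permutations of equal parts. Let $\Sigma_s$ be the string of color $i_s$, length $k_s$ and center $0$. For $|\bla|=\bn$, define the finite ring homomorphism
$$
\phi_{\bla}:\Lambda_{\bn}\to\Lambda_{\bla}
$$
by substituting $\{y_sq^a\mid i_s=i,\ a\in\Sigma_s\}$ for the variables of color $i$. Listing the parts in weakly decreasing order, put
$$
\theta_{st}=\prod_{c\in\BZ}(y_s-q^cy_t)^{M(\Sigma_s+c,\Sigma_t)},\qquad\Theta_{\bla}=\prod_{s\text{ before }t}\theta_{st}
$$
For equal parts, the factors of $\theta_{st}$ come in pairs $\pm c\neq0$, whose products are symmetric. Therefore $\Theta_{\bla}\in\Lambda_{\bla}$. For $s=(i,k)$ and $t=(j,l)$, we have
\begin{equation}
\label{eqn:degree}
\deg\theta_{st}=\begin{cases}2\min(k,l)&\text{if }i=j\\ kl-\langle k,l\rangle_{ij}&\text{if }i\sim j\\ 0&\text{otherwise}\end{cases}
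\end{equation}
The first line counts the linked relative positions of two strings. For the second, let $p(u)$ be the coefficient of degree $u$ in the product of the two fractions in \eqref{eqn:bracket}. Then $N(S,T)=p(u)$ and $N(T,S)=p(u-2D)$, where $u=\max T-\min S+D$. So $\deg\theta_{st}=\sum_u\min(p(u),p(u-2D))=kl-\langle k,l\rangle_{ij}$.

\begin{lemma}
\label{lem:divisibility}
Let $\fg$ be arbitrary, let $s,t$ be two parts of $\bla$, and let $\rho\in\Lambda^\circ_{\bn}$ with $\bn=|\bla|$. Then $\theta_{st}$ divides $\phi_{\bla}(\rho)$ in each of the following cases.

\emph{(a)} $i_s=i_t$, and $\phi_{\bmu}(\rho)=0$ for all $\bmu>\bla$ of size $\bn$.

\emph{(b)} $i_s\neq i_t$, and $\rho\in\CR_{\bn}$.
\end{lemma}

\begin{proof}
Fix $c\in\BZ$ and put $S=\Sigma_s+c$, $T=\Sigma_t$. We must show that $\phi_{\bla}(\rho)$ vanishes to order at least $M(S,T)$ along $y_s=q^cy_t$. We may assume $M(S,T)>0$.

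(a) The strings are linked. Replacing them by $S\cup T$ and $S\cap T$ produces some $\bmu>\bla$. The restriction of $\phi_{\bla}(\rho)$ to $y_s=q^cy_t$ is a specialization of $\phi_{\bmu}(\rho)=0$.

(b) The sets $U=S\cap(T+D)$ and $V=T\cap(S+D)$ are non-empty progressions with difference $L$, of sizes $N(S,T)$ and $N(T,S)$. Their minima $a,b$ satisfy $|a-b|\leq D$. Indeed, if $a>b+D$, then $b+D$ lies between $b-D\in S$ and $a\in S$. As $L\mid2D$, we get $b+D\in S$, and so $b+D\in U$, against the minimality of $a$. The other inequality is symmetric. Matching the elements of $U$ and $V$ in increasing order gives $M(S,T)$ disjoint pairs $(a,b)\in U\times V$ with $|a-b|\leq D$.

Apply $\phi_{\bla}$ to one term of \eqref{eqn:orders}. Its denominators only involve variables of equal colors, so they do not vanish identically on $y_s=q^cy_t$. The term is killed by a factor $\tzeta_{ii}$ unless, within each string, larger exponents precede smaller ones for $\prec$. Assume that they do, and write $a_S$, $b_T$ for the variables which correspond to $a\in S$, $b\in T$. For each matched pair $(a,b)$, at least one of
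$$
a_S\prec(a-D)_T,\qquad b_T\prec(b-D)_S
$$
holds. Otherwise $|a-b|\leq D$ would give the cycle
$$
(a-D)_T\prec a_S\preceq(b-D)_S\prec b_T\preceq(a-D)_T
$$
Either relation contributes a factor $\tzeta$ which vanishes on $y_s=q^cy_t$, and different pairs contribute different factors.
\end{proof}

\subsection{The Gordon filtration}

Let $\CC_{\leq\bla}\subset\CC_{\bn}$ be the common kernel of the $\phi_{\bmu}$ with $\bmu>\bla$ of size $\bn=|\bla|$. For the smallest $\bla$, all of whose parts have length $1$, the map $\phi_{\bla}$ is the identity. So we have a finite filtration of $\CC_{\bn}$, with subquotients $\CG_{\bla}=\phi_{\bla}(\CC_{\leq\bla})$. By Lemma \ref{lem:divisibility},
$$
\CG_{\bn}:=\bigoplus_{|\bla|=\bn}\CG_{\bla}\ \subset\ \CT_{\bn}:=\bigoplus_{|\bla|=\bn}\Theta_{\bla}\Lambda_{\bla}
$$
Both are $\Lambda_{\bn}$-modules through the maps $\phi_{\bla}$. For $\bn=\bn'+\bn''$, splitting the variables $y_s$ gives maps
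\begin{equation}
\label{eqn:split}
\Lambda_{\bla}\to\bigoplus_{\bla'+\bla''=\bla,\ |\bla'|=\bn'}\Lambda_{\bla'}\otimes\Lambda_{\bla''}
\end{equation}
Since $\Theta_{\bla'}\Theta_{\bla''}$ divides $\Theta_{\bla}$, these make $\CT$ a system.

\begin{proposition}
\label{prop:graded}
The system $\CT$ is factorizable, and $\CG$ is a factorizable subsystem of $\CT$.
\end{proposition}

\begin{proof}
Let $\bx',\bx''$ be separated. A point of $\operatorname{Spec}\Lambda_{\bla}$ above $\bx'+\bx''$ splits uniquely into points above $\bx'$ and $\bx''$, and these are again separated. So \eqref{eqn:split} becomes an isomorphism after completion. The quotient $\Theta_{\bla}/(\Theta_{\bla'}\Theta_{\bla''})$ is a unit at separated points. Hence $\CT$ is factorizable.

Filter $\CC_{\bn'}\otimes\CC_{\bn''}$ in the same way as $\CC_{\bn}$, but using the maps $\bigoplus_{\bmu'+\bmu''=\bmu}\phi_{\bmu'}\otimes\phi_{\bmu''}$ in place of $\phi_{\bmu}$. To find the subquotients, choose a vector space complement $C^{\bnu}\subset\CC_{\leq\bnu}$ to the preceding step of the Gordon filtration, for each $\bnu$. Then $\phi_{\bnu}$ maps $C^{\bnu}$ isomorphically onto $\CG_{\bnu}$. If $\bnu'+\bnu''\leq\bmu'+\bmu''$ and $(\bnu',\bnu'')\neq(\bmu',\bmu'')$, then $\bnu'<\bmu'$ or $\bnu''<\bmu''$. In that case $\phi_{\bmu'}\otimes\phi_{\bmu''}$ kills $C^{\bnu'}\otimes C^{\bnu''}$. By this triangularity, step $\bla$ of the filtration is $\bigoplus_{\bnu'+\bnu''\leq\bla}C^{\bnu'}\otimes C^{\bnu''}$, and its subquotient is $\bigoplus_{\bla'+\bla''=\bla}\CG_{\bla'}\otimes\CG_{\bla''}$.

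The inclusion $\CC_{\bn}\subset\CC_{\bn'}\otimes\CC_{\bn''}$ and the maps \eqref{eqn:split} intertwine the two families of specializations. So the inclusion respects filtrations, and $\CG$ is a subsystem. After completion at a separated point, the inclusion is an isomorphism by Proposition \ref{prop:factorizable}, and so is every map \eqref{eqn:split}. Completion is exact, so the completed filtrations and their subquotients agree. Thus $\CG$ is factorizable.
\end{proof}

\begin{proposition}
\label{prop:surjective}
If $\fg$ is divisible, then $\CG^\circ_{\bn}=\CT^\circ_{\bn}$ for all $\bn$.
\end{proposition}

\begin{proof}
It suffices to compare completions at each point $\bx$ with non-zero coordinates. By Proposition \ref{prop:graded} and homogeneity, we may assume that all coordinates of $\bx$ are powers of $q$. The points of $\operatorname{Spec}\Lambda_{\bmu}$ above $\bx$ are then the decompositions of the colored multiset of exponents of $\bx$ into strings, with colors and lengths given by $\bmu$. We call $\bmu$ the shape of the decomposition. The completion of $\Lambda_{\bmu}$ at $\bx$ is the product of its completions at these points.

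Fix a decomposition $\by$ of shape $\bla$. Let $S_1,\dots,S_r$ be its distinct strings, numbered so that $c(S_1)\leq\dots\leq c(S_r)$, and let $m_u$ be the multiplicity of $S_u$. Let $\bx_u\in\BC^{\bn_u}$ consist of $m_u$ copies of $q^{S_u}$. By \eqref{eqn:one color}, the shuffle product of numerators is a $\Lambda_{\bn}$-linear map
$$
\Lambda^\circ_{\bn_1}\otimes\dots\otimes\Lambda^\circ_{\bn_r}\to\CR_{\bn}
$$
Complete it at $\bx$, and take any $g$ in the factor of the source which belongs to $(\bx_1,\dots,\bx_r)$. Up to sign, the image of $g$ is
\begin{equation}
\label{eqn:rho g}
\rho_g=\sum_\ell g\big(\ell^{-1}(1),\dots,\ell^{-1}(r)\big)\prod_{\ell(z_{ia})<\ell(z_{jb})}\tzeta_{ij}(z_{ia},z_{jb})
\end{equation}
Here each variable lies in the formal neighborhood of a coordinate of $\bx$. The sum runs over the labelings $\ell$ of the variables by $1,\dots,r$ for which the coordinates labeled $u$ make up $\bx_u$.

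Let $\by'$ be a decomposition of shape $\bmu\geq\bla$, and apply $\phi_{\bmu}$ to \eqref{eqn:rho g} near $\by'$. No denominator specializes to zero. A term is killed by a factor $\tzeta_{ii}$ unless its labels weakly decrease as one moves up each string of $\by'$.

\begin{claim}
If a labeling has this property, then $\by'=\by$, and each copy of $S_u$ carries only the label $u$.
\end{claim}

We prove the assertion for strings of length $k$, by descending induction on $k$. Assume it for all greater lengths, so that the labels $u$ with $|S_u|>k$ are used up. Let $T$ be a string of $\by'$ of length $k$, and let $u\geq u'$ be the labels of $\min T$ and $\max T$. The strings $S_u\ni\min T$ and $S_{u'}\ni\max T$ have the color of $T$ and length at most $k$. Therefore
$$
c(S_u)\leq c(T)\leq c(S_{u'})
$$
with equalities only if $S_u=T$ and $S_{u'}=T$, respectively. Since $u\geq u'$, both equalities hold. So $T=S_u$ carries only the label $u$, and it occurs at most $m_u$ times in $\by'$. Thus the strings of length $k$ in $\by'$ form a submultiset of those in $\by$. A proper submultiset would give $\bmu<\bla$. This proves the Claim.

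It follows that $\phi_{\bmu}(\rho_g)=0$ for $\bmu>\bla$, and that $\phi_{\bla}(\rho_g)$ vanishes near every decomposition other than $\by$. Near $\by$ a single term survives. By Lemma \ref{lem:centers}, its product of factors $\tzeta$ is a unit times $\Theta_{\bla}$; note that two copies of one string contribute to neither. Finally, let $g$ depend only on the $m_u$ variables of group $u$ near $q^{\min S_u}$, for each $u$. It can be any power series which is symmetric in each of these sets, so its specialization is an arbitrary element of the completion of $\Lambda_{\bla}$ at $\by$. Hence the completion of $\CG_{\bla}$ contains the completion of $\Theta_{\bla}\Lambda_{\bla}$ at every $\by$.
\end{proof}

\begin{proposition}
\label{prop:sharp}
If $\fg$ is not divisible, then $\CG^\circ_{\bn}\neq\CT^\circ_{\bn}$ for some $\bn$.
\end{proposition}

\begin{proof}
Choose $i\sim j$ such that neither of $d_{ii},d_{jj}$ divides the other. Then $d_{ii},d_{jj}\leq\frac L2\leq D$. Let $\bx\in\BC^{\bn}$ have one coordinate $q^a$ of color $i$ for each integer $a\in[0,2D)$, and one coordinate $q^b$ of color $j$ for each integer $b\in[D-\frac L2,D+\frac L2)$.

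For each exponent $a$ of color $i$, either $a+d_{ii}$ is an exponent of color $i$, or $a-D$ is an exponent of color $j$. The same holds with $i$ and $j$ exchanged. So in every term of \eqref{eqn:orders}, a factor involving the $\prec$-first variable vanishes at $\bx$. No denominator vanishes there. Hence all of $\CC_{\bn}$ vanishes at $\bx$.

Next, $M(S,T)=0$ for any strings $S,T$ of colors $i,j$ made of exponents of $\bx$. Otherwise there would be $a,b$ with $a,b-D\in S$ and $b,a-D\in T$. The numbers $a-b+D\in d_{ii}\BZ$ and $b-a+D\in d_{jj}\BZ$ add up to $2D\in L\BZ$, so both are multiples of $L$. The second is a difference of exponents of color $j$, so it is $0$. The first is then $2D$, which is too large to be a difference of exponents of color $i$.

Thus the factors $\theta_{st}$ with $i_s\neq i_t$ are units at all points above $\bx$. Give $\Lambda_{\bn}$ its own Gordon filtration. By Lemma \ref{lem:divisibility}(a), after localization at $\bx$ its associated graded module lies between $\CG_{\bn}$ and $\CT_{\bn}$. If these agreed at $\bx$, then so would $\CC_{\bn}$ and $\Lambda_{\bn}$. This contradicts the vanishing of $\CC_{\bn}$ at $\bx$.
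\end{proof}

\section{Characters}

\subsection{The dimension formula}
\label{sub:conj}

We now prove \eqref{eqn:conj} for arbitrary $\fg$. Write its left-hand side as
$$
\ch\CC=\Exp\Big(\sum_{\bn\neq\bzero}\sum_{d\geq0}a_{\bn,d}\,q^{\bn}v^d\Big)
$$
The algebra $\CB^+_{t\bone}$ lives in the degrees $(\bn,d)$ with $d=t|\bn|$. By Theorem \ref{thm:quoted}(a), its graded dimension is therefore $\Exp(\sum_{d=t|\bn|}a_{\bn,d}q^{\bn}v^d)$. In particular, $a_{\bn,0}=a_{\fg,\bn}$. Multiplication by the product of all variables identifies $\CB_{t\bone|\bn}$ with $\CB_{(t+1)\bone|\bn}$, so $a_{\bn,d+|\bn|}=a_{\bn,d}$.

By Propositions \ref{prop:factorizable} and \ref{prop:key}(a), we also have $a_{\bn,d}=a_{\bn}(\CC)$ for $d\gg0$. A periodic sequence which is eventually constant is constant. Hence
\begin{equation}
\label{eqn:constant}
a_{\bn,d}=a_{\bn}(\CC)=a_{\fg,\bn}\qquad\text{for all }d\geq0
\end{equation}
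and this is \eqref{eqn:conj}.

\subsection{Reflections}

By \eqref{eqn:constant} and Theorem \ref{thm:quoted}(a), the graded dimension of $\CS^+_{>\bzero}$ is $\Exp(\frac v{1-v}\sum_{\bn}a_{\fg,\bn}q^{\bn})$. Its coefficient of $v$ gives
\begin{equation}
\label{eqn:N}
a_{\fg,\bn}=\dim\CN_{\bn},\qquad\text{where }\CN_{\bn}=\CS_{>\bzero|\bn,1}
\end{equation}
We set $\CN_{\bn}=0$ and $a_{\fg,\bn}=0$ for $\bn\in\zz\backslash\nn$. Let $s_i$ be the simple reflection in $\bs^i$.

\begin{proposition}
\label{prop:reflection}
If $\bn\notin\BZ\bs^i$, then $a_{\fg,s_i(\bn)}=a_{\fg,\bn}$. If moreover $(\bs^i,\bn)<0$, then $a_{\fg,\bn+\bs^i}\geq a_{\fg,\bn}$.
\end{proposition}

\begin{proof}
Let $q_i=q^{d_{ii}/2}$. We will make $\bigoplus_{k\in\BZ}\CN_{\bn+k\bs^i}$ a finite-dimensional $U_{q_i}(\mathfrak{sl}_2)$-module, with the Cartan generator acting on $\CN_{\bm}$ by $q^{(\bs^i,\bm)}$. The two assertions are then the symmetry and the unimodality of its weight multiplicities.

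Let $E\in\CN_{\bn}$ have numerator $\rho$, and write $e=e_{i,0}$. Define
$$
X(E)=E*e-q^{(\bs^i,\bn)}e*E,\qquad Y(E)=\lim_{z_{in_i}\to\infty}E
$$
with $Y(E)=0$ if $n_i=0$. We use repeatedly that $\zeta_{ij}(0)=q^{-d_{ij}}$ and $\zeta_{ij}(\infty)=1$.

Scale a non-empty set of variables of $X(E)$ to zero. Every term in which some argument of $E$ is scaled tends to zero. Other terms occur only if the set is a single variable of color $i$, placed in $e$. Then $E*e$ tends to $E$ and $e*E$ tends to $q^{-(\bs^i,\bn)}E$, and these contributions cancel. Hence $X(E)\in\CN_{\bn+\bs^i}$.

Suppose $n_i>0$. The function $E$ has variables other than $z_{in_i}$, and it is $O(\xi)$ when all of those are multiplied by $\xi\to0$. As $E$ has degree $1$, the limit $Y(E)$ exists. Equivalently, $\rho$ has degree at most $b=\sum_{j\sim i}n_j$ in $z_{in_i}$. Up to sign, the numerator of $Y(E)$ is the coefficient of $z_{in_i}^b$ in $\rho$. By Lemma \ref{lem:restriction} and \eqref{eqn:monomials}, $Y(E)\in\CN_{\bn-\bs^i}$.

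Sorting terms according to whether the large variable lies in $e$ or in $E$, we find
$$
Y(E*e)=q^{-(\bs^i,\bn)}E+Y(E)*e,\qquad Y(e*E)=E+q^{-d_{ii}}e*Y(E)
$$
So $XY-YX$ acts on $\CN_{\bn}$ by $q^{(\bs^i,\bn)}-q^{-(\bs^i,\bn)}$. After rescaling $Y$, we obtain the relations of $U_{q_i}(\mathfrak{sl}_2)$.

For finite-dimensionality, suppose $E\neq0$ and $n_i>0$. Let $\bla$ be maximal with $\phi_{\bla}(\rho)\neq0$, and let $s=(i,k)$ be a longest part of color $i$. The degree of $\phi_{\bla}(\rho)$ in $y_s$ is at most $kb$. By \eqref{eqn:monomials}, $\rho$ is divisible by each of its variables. Together with Lemma \ref{lem:divisibility}, this shows that $y_s^k\prod_{t\neq s}\theta_{st}$ divides $\phi_{\bla}(\rho)$. The polynomial \eqref{eqn:bracket} is $1-t^{kd_{ii}}$ times a polynomial whose coefficients are non-negative and add up to $l|c_{ij}|$. Hence $\langle k,l\rangle_{ij}\leq l|c_{ij}|$, and \eqref{eqn:degree} yields
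$$
k+2(n_i-k)+\sum_{j\sim i}(k-|c_{ij}|)n_j\leq kb
$$
Since $k\leq n_i$, we conclude that $n_i\leq\sum_{j\sim i}|c_{ij}|n_j$. So only finitely many of the spaces $\CN_{\bn+k\bs^i}$ are non-zero.
\end{proof}

\subsection{Proofs of the main results}

Let $K$ be the set of $\bal\in\nn\backslash\bzero$ with connected support and $(\bal,\bs^i)\leq0$ for all $i$. The positive imaginary roots are the Weyl group translates of $K$, by \cite[Theorem 5.4]{Kac}.

\begin{proof}[Proof of Theorem \ref{thm:roots}]
The first assertion is \eqref{eqn:N}. By \eqref{eqn:one color} and \eqref{eqn:monomials}, $a_{\fg,k\bs^i}=\delta_{k1}$. Suppose the support of $\bn$ is disconnected, so that $\bn=\bn'+\bn''$ with non-empty, disjoint and non-adjacent supports. Then $h(\bn)=h(\bn')+h(\bn'')$, and \eqref{eqn:monomials} forces elements of $\CS_{>\bzero|\bn}$ to have degree at least $2$. So $a_{\fg,\bn}=0$.

Now let $a_{\fg,\bn}>0$, with $\bn$ not simple. Then either $\bn\in K$, or some $s_i$ lowers the height of $\bn$ and preserves $a_{\fg,\bn}$, by Proposition \ref{prop:reflection}. By induction on height, $\bn\in\Delta^+$. Every positive real root is joined to a simple root by a chain of simple reflections through positive roots, so its exponent is $1$. Weyl invariance on imaginary roots also follows from Proposition \ref{prop:reflection}.

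It remains to rule out $a_{\fg,\bal}=0$ for $\bal\in K$. We adapt the argument of \cite[Lemma 5.3]{Kac}. Choose a maximal $\bbe\leq\bal$ with $a_{\fg,\bbe}>0$, and let $J$ be the support of $\bga=\bal-\bbe\neq\bzero$. For $i\in J$, maximality and Proposition \ref{prop:reflection} give $(\bbe,\bs^i)\geq0$, and hence $(\bga,\bs^i)\leq0$. Write $\bbe=\bbe'+\bbe''$, with $\bbe'$ supported in $J$ and $\bbe''$ outside $J$. Then
$$
0\leq(\bbe,\bga)=(\bbe',\bga)+(\bbe'',\bga)
$$
Both terms on the right are non-positive, so all three pairings vanish. Since $\bal$ has connected support, $(\bbe'',\bga)=0$ forces $\bbe''=\bzero$. Thus $J$ is the support of $\bal$, and $(\bbe,\bs^i)=0$ for all $i\in J$.

By \cite[Theorem 4.3]{Kac}, $J$ is of affine type and $\bal$ is a multiple of its null root. As $\bal$ is a non-simple positive root, $\bal-\bs^i$ is a positive root for some $i\in J$. This root is real, because its norm is $d_{ii}>0$. Also $(\bal-\bs^i,\bs^i)<0$. Proposition \ref{prop:reflection} gives $a_{\fg,\bal}\geq a_{\fg,\bal-\bs^i}=1$, a contradiction.
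\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hua}]
By \eqref{eqn:degree}, $\deg\Theta_{\bla}=Q(\bla)+h(\bn)-|\bn|$ when $|\bla|=\bn$. So $\ch\CT$ is obtained from \eqref{eqn:hua} by the substitution $q^{\bn}\mapsto q^{\bn}v^{-|\bn|}$. The coefficient of $q^{\bn}$ in $\Log\ch\CT$ is therefore
$$
\frac{v^{1-|\bn|}A_{\fg,\bn}(v^{-1})}{1-v}
$$
Propositions \ref{prop:graded} and \ref{prop:key}(a) show that $A_{\fg,\bn}$ is a Laurent polynomial, and that $a_{\bn}(\CT)=A_{\fg,\bn}(1)$. On the other hand, $\ch\CG=\ch\CC$, so $a_{\bn}(\CG)=a_{\fg,\bn}$ by \eqref{eqn:constant}.

Apply Proposition \ref{prop:key}(b) to $\CG\subset\CT$. If $\fg$ is divisible, Proposition \ref{prop:surjective} gives \eqref{eqn:a equals A} for all $\bn$. If it is not, Proposition \ref{prop:sharp} provides a minimal $\bn$ with $\CG^\circ_{\bn}\neq\CT^\circ_{\bn}$, and for this $\bn$ we have $a_{\fg,\bn}<A_{\fg,\bn}(1)$.
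\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Formula \eqref{eqn:conj} was established in Subsection \ref{sub:conj}, so Theorem \ref{thm:quoted}(b) applies to every $\fg$. By Theorem \ref{thm:roots}, the factors with $\bn\notin\Delta^+$ are equal to $1$. What remains is \eqref{eqn:main}.
\end{proof}

\end{document}
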